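\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand\E{{\mathbf E}}
\newcommand\PP{{\mathbf P}}
\newcommand\LL{{\mathbf L}}
\newcommand\F{{\mathcal F}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]

\begin{document}

\begin{center}
{\bf\Large A short proof of the strong invariance principle\\[3pt]
with rates under projective criteria}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\it Key words}: almost sure invariance principle, martingale
approximation, projective criteria, Skorohod embedding.

\begin{center}{\bf Abstract}\end{center}

Dedecker, Doukhan and Merlev\`ede obtained the rate $n^{1/p}(\log n)^{(t+1)/2}$,
for $2<p\le4$ and $t>2/p$, in the strong invariance principle under conditions on
the first two conditional moments of partial sums. We give a short proof of their
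two main theorems, with the same hypotheses and the same rate. It rests on a
single strong law, applied first to the sequence and then to its squared
martingale differences. This law comes from an identity between Ces\`aro means.
No maximal inequality other than Doob's is needed.

\section{Introduction and notations}

A strong invariance principle with rate $b_n$ for a sequence $(X_i)$ is the
construction of iid centered Gaussian variables $(Z_i)$ for which
\begin{equation}\label{sip}
\max_{1\le k\le n}\Big|\sum_{i=1}^k(X_i-Z_i)\Big|=o(b_n)\quad\text{almost surely.}
\end{equation}
For centered iid variables, Strassen (1964) reached $b_n=(n\log\log n)^{1/2}$ with
two moments. With $p>2$ moments the rate is $n^{1/p}$, by Koml\'os, Major and
Tusn\'ady (1976) and Major (1976). For stationary sequences and $p\in\,]2,4]$, Wu
(2007) came within a logarithmic factor of $n^{1/p}$ by martingale approximation.
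His conditions were weakened by Dedecker, Doukhan and Merlev\`ede (2012), referred
to below as DDM. The purpose of this note is to simplify the proof of their
theorems.

We keep their setting. The map $T$ is an invertible, bimeasurable, measure
preserving transformation of $(\Omega,\mathcal A,\PP)$, not necessarily ergodic.
The $\sigma$-algebras $\F_i=T^{-i}(\F_0)$ are nondecreasing in $i$. We write
$\E_i=\E(\,\cdot\,|\F_i)$ and $P_i=\E_i-\E_{i-1}$, and we use freely the relation
$(\E_if)\circ T^k=\E_{i+k}(f\circ T^k)$. Given a centered $\F_0$-measurable
$X_0\in\LL^p$, put $X_i=X_0\circ T^i$ and $S_n=X_1+\dots+X_n$. When
\begin{equation}\label{gor}
d_0=\sum_{i\ge0}P_0(X_i)\quad\text{converges in }\LL^p,
\end{equation}
put $d_i=d_0\circ T^i$, $M_n=d_1+\dots+d_n$ and $\sigma^2=\E(d_0^2)$. This
martingale goes back to Gordin (1969) and Heyde (1974). The symbol $\ll$ denotes an
inequality up to a constant that does not depend on the integer indices.

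To obtain \eqref{sip}, one has to control the remainder $S_n-M_n$ and the quadratic
variation of $M_n$. For the remainder, DDM combine the $\LL^2$ approximation
theorem of Merlev\`ede, Peligrad and Peligrad (2012), itself based on the maximal
inequality of Peligrad and Utev (2005), with a chaining inequality of Merlev\`ede
and Peligrad (2013). For the quadratic variation, they use the maximal inequality
of Wu and Zhao (2008) and a summation argument of Cuny (2011). They conclude with a
theorem of Shao (1993). These tools have since been extended, in particular by Cuny
and Merlev\`ede (2014) and Cuny (2017), where maxima are again handled by chaining.

We use none of these results. We start from the martingales $M^{(m)}$ that Wu and
Woodroofe (2004) associate with the Ces\`aro means
$g_m=m^{-1}\sum_{j<m}\E_0(S_j)$. Our observation is that $g_{2m}-g_m$ is the
conditional expectation of a moving average of length $m$. Its maximum along an
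orbit is therefore bounded at once by the inequalities of H\"older and Doob. On the
time interval $[0,N]$, this reduces the partial sums to the martingale $M^{(N)}$.
It remains to move $m$ along the powers of two: up to infinity for the remainder,
and down to $1$ when the construction is applied to $d_0^2-\sigma^2$.

The comparison of approximating martingales at consecutive dyadic scales is due to
Maxwell and Woodroofe (2000), and the upward summation in $\LL^2$ is the argument
of Lemma 5 in Wu and Woodroofe (2004). What we add is the direct bound on the
maximum and the downward summation, which allow one decomposition to do all the
work.

Besides Doob's inequality and the Skorohod embedding (recalled in the appendix), we
need the following standard consequence of the inequality of Burkholder (1973). If
$s>1$ and $(\xi_i)$ are martingale differences in $\LL^s$, then
\begin{equation}\label{burk}
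\Big\|\sum_{i=1}^n\xi_i\Big\|_s^{s'}\le C_s\sum_{i=1}^n\|\xi_i\|_s^{s'},
\qquad s'=\min(s,2).
\end{equation}

The theorems are stated in Section \ref{main} and proved in Section \ref{proofs}.
The appendix contains, with proofs, two classical complements.

\section{Main results}\label{main}

Throughout, $2<p\le4$ and $t>2/p$. For $n\ge2$, let
\[
b_n=n^{1/p}(\log n)^{(t+1)/2}\qquad\text{and}\qquad\beta_n=n^2(\log n)^{(t-1)p/2}.
\]
The first theorem of DDM, which contains Theorem 4 of Wu (2007), is the following.

\begin{Theorem}\label{thM}
Suppose that $X_0\in\LL^p$, that \eqref{gor} holds, and that
\begin{equation}\label{condM}
\sum_{n\ge2}\frac{\|\E_0(S_n)\|_p^p}{\beta_n}<\infty
\quad\text{and}\quad
\sum_{n\ge2}\frac{\|\E_0(M_n^2)-\E(M_n^2)\|_{p/2}^{p/2}}{\beta_n}<\infty .
\end{equation}
Then $n^{-1}\E(S_n^2)\to\sigma^2$, and an extension of $\Omega$ carries iid
$\mathcal N(0,\sigma^2)$ variables $(Z_i)_{i\ge1}$ satisfying \eqref{sip}.
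\end{Theorem}

In their second theorem, from which most of their applications are derived, the
condition on $M_n^2$ is replaced by a condition on $S_n^2$. Put
\[
\Delta_q(n,N)=\Big(\sum_{k=1}^n\Big\|\sum_{j\ge k+N}P_0(X_j)\Big\|_q^2\Big)^{1/2}.
\]

\begin{Theorem}\label{thS}
Suppose that $X_0\in\LL^p$, that \eqref{gor} holds, and that, for some integers
$u_n\ge n$,
\begin{gather}
\sum_{n\ge2}\frac{\|\E_0(S_n)\|_p^p+\|\E_0(S_{u_n})\|_p^p+\Delta_p(n,u_n)^p}{\beta_n}
<\infty,\label{c1}\\
\sum_{n\ge2}\frac{n^{p/4}\Delta_2(n,n)^{p/2}}{\beta_n}<\infty,\label{c2}\\
\sum_{n\ge2}\frac{\|\E_0(S_n^2)-\E(S_n^2)\|_{p/2}^{p/2}}{\beta_n}<\infty.\label{c3}
\end{gather}
Then both conclusions of Theorem \ref{thM} are valid.
\end{Theorem}

\section{Proofs}\label{proofs}

\subsection{Proof of Theorem \ref{thM}}

The theorem follows from two applications of the next proposition.

\begin{Proposition}\label{slln}
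Let $s>1$, $\kappa>1/s$ and $c_n=n^{1/s}(\log n)^\kappa$. Let $Y\in\LL^s$ be
$\F_0$-measurable, put $U_n=\sum_{i=1}^nY\circ T^i$, and suppose that
\[
\sum_{n\ge2}\frac{\|\E_0(U_n)\|_s^s}{n^2(\log n)^{(\kappa-1)s}}<\infty .
\]
\begin{enumerate}
\item If $s\le2$, then $U_n/c_n\to0$ almost surely.
\item If $s>2$ and $P_1(U_n)\to D$ in $\LL^2$, then
$\big(U_n-\sum_{i=0}^{n-1}D\circ T^i\big)/c_n\to0$ almost surely and in $\LL^2$.
\end{enumerate}
\end{Proposition}

Take first $Y=X_0$, $s=p$ and $\kappa=(t+1)/2$. The hypothesis is the first half of
\eqref{condM}, and by \eqref{gor},
$P_1(S_n)=\big(\sum_{i=0}^{n-1}P_0(X_i)\big)\circ T\to d_1$. Item 2 gives
\begin{equation}\label{rem}
(S_n-M_n)/b_n\to0\quad\text{almost surely and in }\LL^2 .
\end{equation}
Since $b_n=o(\sqrt n)$ and $\E(M_n^2)=n\sigma^2$, we get
$n^{-1}\E(S_n^2)\to\sigma^2$.

Take next $Y=d_0^2-\sigma^2$, $s=p/2$ and $\kappa=t$. By the martingale property,
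$\E_0(U_n)=\E_0(M_n^2)-\E(M_n^2)$, so the hypothesis is now the second half of
\eqref{condM}. Item 1 gives
\begin{equation}\label{qv}
\sum_{i=1}^nd_i^2-n\sigma^2=o\big(n^{2/p}(\log n)^t\big)\quad\text{almost surely.}
\end{equation}
By the Skorohod embedding (Proposition \ref{sko} in the appendix), there are iid
$\mathcal N(0,\sigma^2)$ variables $Z_i$ with $M_n-\sum_{i\le n}Z_i=o(b_n)$ almost
surely. By \eqref{rem}, the same holds for $S_n$. As $b_n$ increases to infinity,
\eqref{sip} follows. $\diamond$

\subsection{Proof of Proposition \ref{slln}}

Let $h_m=\E_0(U_m)$, with $h_0=0$, and let $e_m=\|h_m\|_s$. From
$U_{j+m}=U_j+U_m\circ T^j$ we get
\begin{equation}\label{cocycle}
h_{j+m}-h_j=\E_0(h_m\circ T^j).
\end{equation}
In particular $|e_{j+m}-e_j|\le e_m$. Put $x_l=2^{-l/s}e_{2^l}$ and
$\Sigma_r=1+x_0+\dots+x_r$. By Lemma \ref{hardy} in the appendix, the hypothesis
implies
\begin{equation}\label{series}
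x_l\ll l^{\kappa-1}\quad(l\ge1)\qquad\text{and}\qquad
\sum_{r\ge1}(r^{-\kappa}\Sigma_r)^s<\infty .
\end{equation}

\noindent{\it The decomposition.} Following Wu and Woodroofe (2004), define
\[
g_m=\frac1m\sum_{j=0}^{m-1}h_j,\qquad
D^{(m)}=\frac1m\sum_{j=1}^mP_1(U_j),\qquad
M_k^{(m)}=\sum_{i=0}^{k-1}D^{(m)}\circ T^i .
\]
For each $m$, $(M_k^{(m)})_{k\ge0}$ is an $(\F_k)$-martingale with stationary
increments. Averaging the equalities $P_1(U_j)=Y\circ T+h_{j-1}\circ T-h_j$ over
$1\le j\le m$ gives $D^{(m)}=Y\circ T+g_m\circ T-g_m-h_m/m$. Hence
\begin{equation}\label{dec}
U_k-M_k^{(m)}=g_m-g_m\circ T^k+\frac1m\sum_{i=0}^{k-1}h_m\circ T^i .
\end{equation}

\noindent{\it From $m$ to $2m$.} We have
$g_{2m}-g_m=(2m)^{-1}\sum_{j=0}^{m-1}(h_{j+m}-h_j)$. By \eqref{cocycle}, this gives
the identity on which the proof rests:
\begin{equation}\label{key}
(g_{2m}-g_m)\circ T^k=\E_k\Big(\frac1{2m}\sum_{j=k}^{k+m-1}h_m\circ T^j\Big).
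\end{equation}
Let $N\ge m$ and $H=\big(\sum_{j=0}^{2N-1}|h_m\circ T^j|^s\big)^{1/s}$, so that
$\|H\|_s=(2N)^{1/s}e_m$. For every $0\le k\le N$, H\"older's inequality bounds the
absolute value of \eqref{key} by $m^{-1/s}\E_k(H)$. By Doob's inequality,
\begin{equation}\label{A}
\Big\|\max_{0\le k\le N}|(g_{2m}-g_m)\circ T^k|\Big\|_s\ll(N/m)^{1/s}e_m .
\end{equation}
The identity \eqref{key} also shows that $\|g_{2m}-g_m\|_s\le e_m/2$. Subtracting
the decompositions \eqref{dec} for $m$ and for $2m$, both at time $k=m$, we get
\begin{equation}\label{B}
\|M_m^{(2m)}-M_m^{(m)}\|_s\le2\|g_{2m}-g_m\|_s+e_m+\tfrac12e_{2m}\le3e_m .
\end{equation}

\noindent{\it Summation over the scales.} Let $N=2^r$ with $r\ge1$. Since $g_1=0$,
we have $g_N=\sum_{l=0}^{r-1}(g_{2^{l+1}}-g_{2^l})$. Use \eqref{dec} with $m=N$. Its
last term is at most $N^{-1}\sum_{i<N}|h_N|\circ T^i$ in absolute value, and this
has norm at most $e_N=N^{1/s}x_r$. Therefore \eqref{A} yields
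\begin{equation}\label{common}
\Big\|\max_{k\le N}|U_k-M_k^{(N)}|\Big\|_s\ll N^{1/s}\Sigma_r
\ll c_N\,r^{-\kappa}\Sigma_r .
\end{equation}
Recall that $\sum_r\|\xi_r\|_a^a<\infty$ forces $\xi_r\to0$ almost surely and in
$\LL^a$. By \eqref{series}, the maximum in \eqref{common} is thus $o(c_N)$ almost
surely and in $\LL^s$. As $c_N\ll c_n$ for $N/2<n\le N$, only the martingale
$M^{(N)}$ remains to be studied.

Let $s\le2$, and let $m=2^l<N$. The variable $M_N^{(2m)}-M_N^{(m)}$ is a sum of
$N/m$ martingale differences, each distributed as $M_m^{(2m)}-M_m^{(m)}$. By
\eqref{burk} and \eqref{B}, its $\LL^s$ norm is $\ll(N/m)^{1/s}e_m=N^{1/s}x_l$. By
\eqref{burk} again, $\|M_N^{(1)}\|_s\ll N^{1/s}$. Summing over $l<r$ and using
Doob's inequality,
\[
\Big\|\max_{k\le N}|M_k^{(N)}|\Big\|_s\ll N^{1/s}\Sigma_r .
\]
This is the same bound as in \eqref{common}, and item 1 follows.

Let $s>2$. By orthogonality and \eqref{B},
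$\|D^{(2m)}-D^{(m)}\|_2\le3e_m/\sqrt m$. By Ces\`aro's lemma, $D^{(m)}\to D$ in
$\LL^2$. Doob's inequality, a summation over $l\ge r$ and \eqref{series} give
\begin{align*}
\Big\|\max_{k\le N}\Big|M_k^{(N)}-\sum_{i=0}^{k-1}D\circ T^i\Big|\Big\|_2
&\le2\sqrt N\,\|D^{(N)}-D\|_2\\
&\ll\sqrt N\sum_{l\ge r}2^{-l(1/2-1/s)}l^{\kappa-1}
\ll N^{1/s}r^{\kappa-1}\ll\frac{c_N}{r}.
\end{align*}
Since $\sum r^{-2}<\infty$, this maximum is $o(c_N)$ almost surely and in $\LL^2$.
This proves item 2. $\diamond$

\subsection{Proof of Theorem \ref{thS}}

The first half of \eqref{condM} is part of \eqref{c1}, so it is enough to check the
second half. The remainder $\rho$ below and the way of estimating it come from DDM.
The conditional variance formula replaces their study of the other cross terms.

Write $e_n=\|\E_0(S_n)\|_p$ and $\Gamma(f)=\|\E_0(f)-\E(f)\|_{p/2}$. The seminorm
$\Gamma(f)$ depends only on $\E_0(f)$. It satisfies
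$\Gamma(f)\le2\|\E_0(f)\|_{p/2}$, and $\Gamma(f\circ T^n)\le\Gamma(f)$ for $n\ge0$.
Fix $n$ and put
\[
\rho_N=M_n-(\E_n-\E_0)(S_{n+N})=\sum_{k=1}^n\ \sum_{j>n+N}P_k(X_j).
\]
This is a sum of $n$ martingale differences. By stationarity,
$\|\rho_N\|_2=\Delta_2(n,N)$, and by \eqref{burk}, $\|\rho_N\|_p\ll\Delta_p(n,N)$.
Let $\rho=\rho_n$. Since
$\rho-\rho_{u_n}=(\E_n-\E_0)\big((S_{u_n}-S_n)\circ T^n\big)$,
\begin{equation}\label{rho}
\|\rho\|_2=\Delta_2(n,n)\qquad\text{and}\qquad
\|\rho\|_p\ll e_n+e_{u_n}+\Delta_p(n,u_n).
\end{equation}

Let $A=M_n-\rho=(\E_n-\E_0)(S_{2n})$ and $S'=S_n\circ T^n$. Then
$S_{2n}-\E_0(S_{2n})$ is the sum of $A$ and $S'-\E_n(S')$, which are orthogonal
given $\F_0$. Hence
\[
\E_0(A^2)=\E_0\big(S_{2n}^2-(\E_0S_{2n})^2-S'^2+(\E_nS')^2\big).
\]
As $e_{2n}\le2e_n$, it follows that
\begin{equation}\label{GA}
\Gamma(A^2)\le\Gamma(S_{2n}^2)+\Gamma(S_n^2)+10e_n^2 .
\end{equation}

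Next, $M_n^2=A^2+2M_n\rho-\rho^2$. By the conditional Cauchy--Schwarz inequality,
\[
|\E_0(M_n\rho)|\le\big(\sigma\sqrt n+|\E_0(M_n^2)-n\sigma^2|^{1/2}\big)
\big(\E_0(\rho^2)\big)^{1/2}.
\]
Take $\LL^{p/2}$ norms, using $p/2\le2$ for the first product and H\"older's
inequality for the second. We obtain
\[
\Gamma(M_n^2)\le\Gamma(A^2)+4\sigma\sqrt n\,\|\rho\|_2
+4\Gamma(M_n^2)^{1/2}\|\rho\|_p+2\|\rho\|_p^2 .
\]
The third term is at most $\frac12\Gamma(M_n^2)+8\|\rho\|_p^2$, and $\Gamma(M_n^2)$
is finite because $d_0\in\LL^p$. With \eqref{rho} and \eqref{GA}, this gives
\[
\Gamma(M_n^2)\ll\Gamma(S_{2n}^2)+\Gamma(S_n^2)+e_n^2+e_{u_n}^2+\Delta_p(n,u_n)^2
+\sqrt n\,\Delta_2(n,n).
\]
Raise to the power $p/2$, divide by $\beta_n$ and sum over $n$. Since
$\beta_{2n}\ll\beta_n$, the sum is finite by \eqref{c1}, \eqref{c2} and \eqref{c3}.
$\diamond$

\section{Appendix}

We first recall how the embedding method of Strassen (1967) turns \eqref{qv} into a
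Gaussian approximation.

\begin{Proposition}\label{sko}
Let $(d_i)_{i\ge1}$ be martingale differences, bounded in $\LL^p$, which satisfy
\eqref{qv} for some $\sigma^2\ge0$. Then $\Omega\times[0,1]$ carries iid
$\mathcal N(0,\sigma^2)$ variables $Z_i$ such that
$\sum_{i=1}^n(d_i-Z_i)=o(b_n)$ almost surely.
\end{Proposition}

\noindent{\bf Proof of Proposition \ref{sko}.}
The Skorohod embedding (Hall and Heyde (1980), Theorem A.1) provides, on some
probability space, a standard Brownian motion $W$, a filtration $(\mathcal G_n)$
and nonnegative variables $\tau_n$ with the following properties. Put
$V_n=\tau_1+\dots+\tau_n$ and $\delta_n=W(V_n)-W(V_{n-1})$. Then the sequence
$(\delta_n)$ has the law of $(d_n)$, the pair $(\tau_n,\delta_n)$ is
$\mathcal G_n$-measurable, and
\[
\E(\tau_n-\delta_n^2\,|\,\mathcal G_{n-1})=0,\qquad
\E(\tau_n^{p/2})\le C_p\,\E(|\delta_n|^p).
\]
Let $\psi_n=n^{2/p}(\log n)^t$. Since $t>2/p$, the series
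$\sum_{n\ge2}\psi_n^{-p/2}$ converges. By \eqref{burk}, the martingale
$\sum_{i=2}^n(\tau_i-\delta_i^2)/\psi_i$ is bounded in $\LL^{p/2}$, so it converges
almost surely. Property \eqref{qv} depends only on the law of the sequence, hence
holds for $(\delta_n)$. Kronecker's lemma then gives $V_n-n\sigma^2=o(\psi_n)$
almost surely.

Let $\varepsilon>0$. Since $b_n^2=\psi_n\log n$, the reflection principle, applied
on each side of $n\sigma^2$, gives
\[
\PP\Big(\sup_{u\ge0,\ |u-n\sigma^2|\le\varepsilon\psi_n}|W(u)-W(n\sigma^2)|
>2\sqrt\varepsilon\,b_n\Big)\le4n^{-2}.
\]
Apply the Borel--Cantelli lemma, and let $\varepsilon\to0$ along a sequence. We get
$W(V_n)-W(n\sigma^2)=o(b_n)$ almost surely. This is the required estimate for
$(\delta_i)$ and $Z_i'=W(i\sigma^2)-W((i-1)\sigma^2)$.

To return to $\Omega$, use the uniform coordinate of $\Omega\times[0,1]$ to draw
$(Z_i)$, given $(d_i)$, from the conditional law of $(Z_i')$ given $(\delta_i)$
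(Kallenberg (2002), Theorem 6.10). Then $((d_i),(Z_i))$ has the law of
$((\delta_i),(Z_i'))$, and the estimate carries over. $\diamond$

\medskip

The last lemma is a form of Hardy's inequality.

\begin{Lemma}\label{hardy}
Let $s>1$ and $\kappa>1/s$. Let $(e_n)_{n\ge1}$ be nonnegative numbers such that
$|e_{j+m}-e_j|\le e_m$ for all $j,m\ge1$, and
$\sum_{n\ge2}n^{-2}(\log n)^{s-\kappa s}e_n^s<\infty$. Then $x_l=2^{-l/s}e_{2^l}$
and $\Sigma_r=1+x_0+\dots+x_r$ satisfy \eqref{series}.
\end{Lemma}

\noindent{\bf Proof of Lemma \ref{hardy}.}
Let $m=2^l$ with $l\ge1$. Summing $e_m^s\le2^{s-1}(e_j^s+e_{j+m}^s)$ over
$m\le j<2m$ gives $x_l^s\ll\sum_{m\le n<3m}n^{-2}e_n^s$. On this range $\log n$ is
comparable to $l$, and each $n$ lies in at most two such ranges. Hence
$\sum_{l\ge1}l^{s-\kappa s}x_l^s<\infty$, and in particular $x_l\ll l^{\kappa-1}$.

Fix $\eta\in\,]0,\kappa s-1[$. By H\"older's inequality,
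$\big(\sum_{l=1}^rx_l\big)^s\ll r^\eta\sum_{l=1}^rl^{s-1-\eta}x_l^s$. Consequently
\[
\sum_{r\ge1}r^{-\kappa s}\Big(\sum_{l=1}^rx_l\Big)^s
\ll\sum_{l\ge1}l^{s-1-\eta}x_l^s\sum_{r\ge l}r^{\eta-\kappa s}
\ll\sum_{l\ge1}l^{s-\kappa s}x_l^s<\infty .
\]
The constant $1+x_0$ contributes a finite sum, because $\kappa s>1$. $\diamond$

\end{document}
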